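\documentclass[aps,prd,notitlepage,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ck}{\mathcal K}
\newcommand{\ci}{\mathcal I}
\newcommand{\cs}{\mathcal S}
\newcommand{\cf}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sw}{\mathsf w}
\newcommand{\g}{\gamma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\rmd}{\mathrm d}

\begin{document}

\title{Complex critical points of the Lorentzian spinfoam amplitude on arbitrary triangulations: nondegeneracy and the curvature correction in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

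\begin{abstract}
Curved Regge geometries enter the large-$j$ Lorentzian Engle-Pereira-Rovelli-Livine (EPRL) amplitude through complex critical points, where the action is the Regge action plus a correction quadratic in the deficit angles. So far this correction has been fitted numerically, or expressed through a Hessian that was assumed to be invertible. We prove the invertibility and compute the correction in closed form. The result holds on every triangulation, for every real Barbero-Immirzi parameter $\g$, and around flat as well as curved geometries made of generic 4-simplices with spacelike tetrahedra. The correction is determined by the shape mismatch between neighboring 4-simplices and by the Hodge dual acting on a Weyl tensor in each 4-simplex. On the triangulation $\Delta_3$ it is an explicit rational function of $\g$, which reproduces the published numerical value. For small $\g$ we obtain the contribution of any nondegenerate Regge solution, with deficit angles of finite size, and bound its damping exponent above and below by constants times $\sum_hj_h\delta_h^2$, uniformly in the number of simplices.
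\end{abstract}

\maketitle

A quantum theory of gravity has to return General Relativity when actions are large compared with $\hbar$. In the spinfoam formulation of Loop Quantum Gravity \cite{RV,EPRL} this can be tested by the stationary phase method at large spins. With all spins fixed, the nondegenerate Lorentzian critical points of the EPRL amplitude are Regge geometries \cite{Barrett,HZ,HK}. Once the internal spins are summed, real critical points survive only if the deficit angles obey $\g\delta_h\in4\pi\Z$. This is the \emph{flatness problem} \cite{Bonzom,HeKa}.

Han, Huang, Liu and Qu \cite{HHLQ} recovered curved geometries as complex critical points. On two triangulations they found numerically that the action there is the Regge action plus $a_2(\g)\delta^2+\cdots$, and they expected a similar result in general. Further numerical evidence followed \cite{HLQ}. Recently Han \cite{Han26} derived a correction of this form on general triangulations, to second order around a flat geometry, and it was tested numerically in \cite{QTLH}. That derivation expresses the coefficient through spinfoam Hessian data, and adopts the invertibility of the Hessian as a working hypothesis. Invertibility has been proved for a single 4-simplex \cite{KS,KP}. Perini \cite{Perini} attributes the allowed range of curvature to the weak gluing of normals and leaves the coefficients open. Gaussian gluing is postulated in effective spin foams \cite{ADH}, and its EPRL counterpart has been studied for one tetrahedron \cite{ASS}. A different approach adds a constraint to the model \cite{BDS}.

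In this work we solve the linearized complex critical equations on an arbitrary triangulation. Theorem \ref{thm1} proves that the Hessian is nondegenerate and gives the action for the areas in terms of elementary geometry, with exact dependence on $\g$. Theorem \ref{thm2} gives the complex critical points and the curvature correction. Neither needs a flat background. We then obtain $a_2(\g)$ on $\Delta_3$. Theorems \ref{thm3} and \ref{thm4} treat curved solutions of the Regge equations.

The method combines several earlier ideas. We analytically continue the action as in \cite{HL}, and split it into two chiral halves. Relations between the Lorentzian and Euclidean models in this spirit appear in \cite{KS,DGN}. We identify the twisted geometries of a 4-simplex with area metrics, following Dittrich and Padua-Arg\"uelles \cite{DP}. The view of $\g$ as the parameter of a duality rotation is developed in \cite{BR}. All proofs are in the appendices.

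\emph{Spinfoam amplitude.}---Let $\ck$ triangulate a compact oriented 4-manifold. It has 4-simplices $v$, tetrahedra $e$, and oriented triangles $f$, which are internal ($h$) or on the boundary ($b$). There are $F$ internal triangles and $M$ internal segments. The sign $\epsilon_{vef}=\pm1$ compares the orientation of $f$ with the one induced through $v\supset e\supset f$. The loop dual to $f$ leaves $v$ through $e$ when $\epsilon_{vef}=1$. With spins $\lambda j_f$, the amplitude is \cite{HK,HHLQ}
\begin{align}
A(\ck)&=\sum_{\{\lambda j_h\}}\bm d(\lambda j)\int[\rmd g\,\rmd\mathbf z]\,e^{\lambda S},\quad S=\sum_{(e,f)}j_f\cf_{ef},\nonumber\\
\cf_{ef}&=2\ln\frac{\langle Z_{vef},Z_{v'ef}\rangle}{\|Z_{vef}\|\|Z_{v'ef}\|}+i\g\ln\frac{\|Z_{vef}\|^2}{\|Z_{v'ef}\|^2}.\label{action}
\end{align}
Here $Z_{vef}=g_{ve}^\dagger\mathbf z_{vf}$ with $g_{ve}\in\mathrm{SL}(2,\C)$ and $\mathbf z_{vf}\in\mathbb{CP}^1$. The two sides of $e$ are $v$ and $v'$, ordered so that $\epsilon_{vef}=1$. The weight $\bm d$ is a product of powers of $2\lambda j_f+1$. We treat the exterior of $\ck$ as an extra side $v=\partial$, with $\epsilon_{\partial eb}=-\epsilon_{veb}$ and fixed unit spinors $Z_{\partial eb}=\xi_{eb}$. The boundary data $(j_b,\xi_{eb})$ come from a set of boundary lengths. The gauge freedoms ($\mathrm{SL}(2,\C)$ at $v$, $\mathrm{SU}(2)$ at internal $e$, rescaling of $\mathbf z_{vf}$) are fixed by any analytic local slice.

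\emph{Regge geometries.}---We use units in which the area of $f$ is $j_f$. The physical area is $\mathfrak a_f=8\pi G\hbar\g\lambda j_f$. A nondegenerate Lorentzian 4-simplex is \emph{regular} if its tetrahedra are spacelike and the Jacobian of its ten areas with respect to its ten lengths is invertible. The last condition excludes a proper algebraic subset. A Regge geometry is regular if all its 4-simplices are.

Placing a 4-simplex in Minkowski space, with either orientation, determines $(g_{ve},\mathbf z_{vf})$ up to gauge. It also determines unit normals $n_{vef}\in\R^3$ of the triangles and signed dihedral boost angles $\theta_{vf}$ (Appendix \ref{appA}). For a Regge geometry we can arrange $n_{vef}=n_{v'ef}\equiv n_{ef}$. This is the \emph{pseudo-critical point} of \cite{HHLQ}, where
\begin{equation}
\sum_e\cf_{ef}=i\g\delta_f+i\varphi_f,\qquad\delta_f=\sum_v\theta_{vf},
\end{equation}
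and $\varphi_h\in\pi\Z$. As in \cite{HHLQ} we work in the sector $\varphi_h\in4\pi\Z$, and choose the logarithms so that $\varphi_h=0$. This sector contains every triangulation of a region of Minkowski space (take $g_{ve}=g_{v'e}$) and all its deformations through regular geometries. We drop the constant phase $\sum_bj_b\varphi_b$.

By regularity, any nearby values of the $j_h$ determine each 4-simplex separately. This defines the area-Regge action
\begin{equation}
\ci(j)=\sum_fj_f\delta_f(j),\qquad\partial\ci/\partial j_h=\delta_h.\label{AR}
\end{equation}
On areas $j(l)$ that come from lengths, $\g\ci$ is the Regge action $\ci_R$ of \cite{HHLQ}. We denote by $\cR\subset\R^F$ the $M$-dimensional space of area variations induced by the internal lengths.

\emph{Shape mismatch and duality.}---The deformations of a tetrahedron at fixed areas form a plane $T_e$ \cite{KM}. Its elements are quadruples $u_f\perp n_{ef}$ with
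\begin{equation}
\sum_f\epsilon_{vef}j_fu_f=0,\qquad\sum_fj_f\,n_{ef}\times u_f=0.\label{Te}
\end{equation}
The first condition is closure, and the second removes rotations. The plane has a metric and a complex structure,
\begin{equation}
\langle u,u'\rangle=\sum_fj_f\,u_f\cdot u'_f,\quad(J_{ve}u)_f=\epsilon_{vef}\,n_{ef}\times u_f,
\end{equation}
with $J_{v'e}=-J_{ve}$. We extend this metric bilinearly to complex vectors, and write $\|\cdot\|$ for the Hermitian norm. The orthogonal projection onto $T_e$ is $[\,\cdot\,]$.

An area variation $\nu\in\R^F$ changes the normals in $v$ by $\dot n_{vef}$ and the metric of $f\subset v$ by $\dot{\mathbf g}$. Both vanish for $v=\partial$. Define the following linear functions of $\nu$:
\begin{align}
\Delta_e&=J_{ve}[\dot n_{v'e}-\dot n_{ve}],\\
\mu_{vf}&=\tfrac14(\dot{\mathbf g}_{11}-\dot{\mathbf g}_{22}+2i\dot{\mathbf g}_{12}).
\end{align}
The \emph{mismatch} $\Delta_e$ does not depend on which side is called $v$. The \emph{shear} $\mu_{vf}$ is taken in a fixed oriented orthonormal basis of $f$. Along the loop dual to $f$, closed through $\partial$ if $f=b$, the shears trace a polygon in $\C$ with signed area
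\begin{equation}
\mathcal A_f=\tfrac12\sum_{v\to v'}\im(\bar\mu_{vf}\mu_{v'f}).
\end{equation}

Next, identify bivectors with $\C^3$ by $X(a\wedge a')=a\times a'$ and $X(a\wedge\hat t)=ia$ for $a,a'\in\R^3$. A Weyl tensor is a quadratic form $\re(X\cdot\Psi X)$, with $\Psi$ a complex symmetric traceless $3\times3$ matrix. Regard it as a variation of the squared norm of bivectors. Add the unique variation of the metric of $v$ that restores the ten areas, and call the sum $G$. If $B_f$ are the triangle bivectors, the equations
\begin{equation}
G(B_f,B_{f'})=j_fj_{f'}(u_{ef}\cdot n_{ef'}+n_{ef}\cdot u_{ef'})\label{restrict}
\end{equation}
for $f,f'\subset e$ define a vector $u(\Psi)$ in $V_v=\bigoplus_{e\subset v}T_e$.

Let $\cH_v\subset V_v^\C$ be the eigenspace of $J_v=\bigoplus_eJ_{ve}$ with eigenvalue $i$, and let $\pi_v$ be the projector onto it. Define $\cH_\partial$ in the same way from the boundary tetrahedra.

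\begin{lemma}\label{lem}
The map $\Psi\mapsto u(\Psi)$ is a bijection onto $V_v$, so $\star_vu(\Psi)=u(i\Psi)$ defines a real operator with $\star_v^2=-1$. On $\cH_v$ put $\sA_v=-i\pi_v\star_v$ and $\sB_v=\bar\pi_v\star_v$. Then $\sA_v$ is Hermitian and $\sA_v^2=1+\sB_v^\dagger\sB_v$. For every real $\g$, the map
\begin{equation}
\sT_v=-\sB_v(\g-i\sA_v)^{-1}:\ \cH_v\to\bar\cH_v\label{T}
\end{equation}
satisfies $\|\sT_v\|^2=(\|\sA_v\|^2-1)/(\|\sA_v\|^2+\g^2)<1$.
\end{lemma}

The operator $\star_v$ is the Hodge dual of the Weyl tensor. The $5\times5$ matrices $\sA_v,\sB_v$ depend only on the oriented shape of $v$. Since $J_{v'e}=-J_{ve}$, there are two orthogonal decompositions $\bigoplus_eT_e^\C=\bigoplus_v\cH_v=\bigoplus_v\bar\cH_v$, where $v=\partial$ is included. With $\sT_\partial=0$, the sum $\sT=\bigoplus_v\sT_v$ is therefore an operator on $\bigoplus_eT_e^\C$ of norm
\begin{equation}
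\tau=\max_v\|\sT_v\|<1.
\end{equation}

\emph{Complex critical points.}---We first eliminate $(g,\mathbf z)$ at fixed spins.

\begin{theorem}\label{thm1}
Take any regular Regge geometry on $\ck$, flat or curved, with areas $j$, and any real $\g$.

(a) The Hessian of $S$ in the gauge-fixed variables $(g,\mathbf z)$ is nondegenerate at the pseudo-critical point. Hence for nearby areas there is a unique nearby complex critical point in these variables.

(b) Its critical value is
\begin{equation}
W(j+\nu)=i\g\,\ci(j+\nu)-\tfrac12Q_\g(\nu)+O(|\nu|^3),\label{W}
\end{equation}
where
\begin{equation}
Q_\g(\nu)=\frac12\Big\langle\Delta,\frac{1+\sT}{1-\sT}\,\Delta\Big\rangle+4i\sum_fj_f\mathcal A_f .\label{Q}
\end{equation}

(c) $Q_\g$ is a quadratic form on $\R^F/\cR$. Its real part is positive definite there, and
\begin{equation}
\re Q_\g\geq\frac12\,\frac{1-\tau}{1+\tau}\,\|\Delta\|^2.\label{pos}
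\end{equation}
\end{theorem}

The first term of \eqref{Q} is the gluing Gaussian of the EPRL model. The operator $\sT$ connects only tetrahedra of a common 4-simplex. The coupling between tetrahedra $d$ steps apart is thus at most $\tau^d/(1-\tau)$. The second term is a phase independent of $\g$. It comes from the rotation that a triangle acquires under a cycle of shears, and is related to the twist angle of \cite{DR,Perini}.

Now write the areas as $j(l)+\nu$, with $\nu$ in a complement $\cN$ of $\cR$. The partial amplitude of \cite{HHLQ} is the integral over $(\nu,g,\mathbf z)$ at fixed $l$, for a particular choice of $\cN$. Let $\delta_\cN$ be the restriction of the covector $(\delta_h)$ to $\cN$, and set
\begin{equation}
\mathbb M=\big(Q_\g-i\g\,\partial^2\ci/\partial j^2\big)\big|_\cN .
\end{equation}

\begin{theorem}\label{thm2}
The matrix $\mathbb M$ is invertible. Let $\g$ and the regular Regge geometry range over compact sets on which $\cN$ is a complement of $\cR$. There are $\varepsilon,c,C>0$ such that, whenever $|\g\delta_\cN|<\varepsilon$, the action has a unique complex critical point in $(\nu,g,\mathbf z)$ near the pseudo-critical point. It is nondegenerate, and its critical value satisfies
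\begin{gather}
\cs=i\g\,\ci(j(l))-\frac{\g^2}2\,\delta_\cN\cdot\mathbb M^{-1}\delta_\cN+O(|\g\delta_\cN|^3),\label{main}\\
c\,|\g\delta_\cN|^2\leq-\re\cs\leq C\,|\g\delta_\cN|^2.\label{twosided}
\end{gather}
If the geometry is flat and $\g\neq0$, the zero modes of the Hessian in all variables $(j_h,g,\mathbf z)$ are exactly the length variations that preserve $\delta_h=0$ to first order.
\end{theorem}

Eq.~\eqref{twosided} proves on every triangulation the type of bound observed in \cite{HHLQ}, and shows that it is sharp: in this neighborhood $|e^{\lambda\cs}|$ is of order one if and only if $\lambda|\g\delta_\cN|^2$ is bounded. The nondegeneracy carries over to the action of \cite{Han26} (Appendix \ref{appC5}).

\emph{Asymptotics of $A(\Delta_3)$.}---The triangulation $\Delta_3$ consists of three 4-simplices around one internal triangle $h$, so $F=1$ and $M=0$. The geometries used in \cite{HHLQ} are invariant under permutations of the three points of $h$. For all regular geometries with this symmetry, \eqref{main} becomes $\cs=i\g\ci+a_2\delta_h^2+O(|\g\delta_h|^3)$ with
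\begin{equation}
a_2(\g)=-\frac{\g^2j_h}{2}\bigg[\sum_{v}\bigg(\frac{m_v\kappa_v(\kappa_v+i\g)}{1+\kappa_v^2+2i\g\kappa_v}-i\g\vartheta_v\bigg)\bigg]^{-1}.\label{a2}
\end{equation}
The real numbers $m_v,\kappa_v,\vartheta_v$ are algebraic functions of the lengths, given in \eqref{vartheta} and \eqref{kappa}. Substituting the geometry of \cite{HHLQ} gives
\begin{equation}
a_2(0.1)\simeq-(1.58+8.28\,i)\times10^{-4}.\label{number}
\end{equation}
The rounding of the published geometry limits the accuracy to about 2\%. The value fitted in \cite{HHLQ}, from critical points in 124 complex variables, is $-0.00016-0.00083\,i$. The comparison is sensitive to $\sT$: setting $\sT=0$ would give $\re a_2\simeq-1.1\times10^{-4}$. Reversing all orientations flips $\kappa_v$ and $\vartheta_v$ and so conjugates $a_2$, as was also observed in \cite{HHLQ}.

\emph{Internal segments.}---The small quantity in Theorem \ref{thm2} is $\g\delta_\cN$, so finite deficit angles are accessible when $\g$ is small. Regge dynamics has been argued to emerge for $\g^{-1}\ll\lambda\ll\g^{-2}$ \cite{MP,Han13}. We can now prove this for the contribution of a regular geometry, and extend it to $\lambda\sim\g^{-2}$.

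Let $A_*$ be the amplitude \eqref{action}, with its discrete spin sum, after inserting a smooth cut-off around the pseudo-critical point of a regular geometry $l_*$. The cut-off has small support and is independent of $\lambda$ and $\g$ (Appendix \ref{appE}). Let $N_0$ be the number of real gauge-fixed variables $(g,\mathbf z)$.

\begin{theorem}\label{thm3}
Let $\g\to0^+$ and $\lambda\g\to\infty$ with $\lambda\g^2$ bounded. If $l_*$ is a nondegenerate critical point of the Regge action, with areas $j_*$ and arbitrary deficit angles $\delta$, then
\begin{multline}
A_*=\mathscr N\,\bm d(\lambda j_*)\,\lambda^{\frac{F-N_0}2}\g^{-\frac M2}\\
\times e^{i\lambda\g\ci(j_*)-\frac12\lambda\g^2\,\delta\cdot Q_0^{-1}\delta}\Big[1+O\Big(\frac1{\lambda\g}\Big)\Big],\label{asym}
\end{multline}
with a constant $\mathscr N\neq0$. If $l_*$ does not solve the Regge equations, $A_*$ is smaller than the prefactor in the first line by every power of $\lambda\g$.
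\end{theorem}

The Regge equations say that $\delta$ annihilates $\cR$. Hence $\delta\cdot Q_0^{-1}\delta$ is defined without choosing $\cN$. Its size is controlled on triangulations of any size.

\begin{theorem}\label{thm4}
Suppose that the 4-simplices lie, up to scale, in a fixed compact set of regular shapes, and that each segment belongs to at most $n_0$ of them. There are $c,C>0$, depending only on this set and on $n_0$, such that for every Regge solution and every real $\g$,
\begin{equation}
\begin{split}
c\sum_hj_h\delta_h^2&\leq\re(\delta\cdot Q_\g^{-1}\delta)\\
&\leq|\delta\cdot Q_\g^{-1}\delta|\leq C\sum_hj_h\delta_h^2 .
\end{split}
\end{equation}
\end{theorem}

\emph{Discussion.}---Near any regular Regge geometry, the large-$j$ EPRL model is area-Regge calculus with the Gaussian weight $e^{-\lambda Q_\g/2}$, up to cubic terms in the exponent. This derives the structure assumed in effective spin foams \cite{ADH}, with two additions: the coupling $\sT$ between tetrahedra and the phase $\mathcal A_f$.

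By Theorem \ref{thm4}, the damping exponent in \eqref{asym} is comparable to $\g\sum_h\mathfrak a_h\delta_h^2/(G\hbar)$. Consider triangulations as in that theorem with mesh $\ell$, with $O(\ell^{-4})$ simplices and $\delta_h=O(\ell^2)$. The exponent is then $O(\ell^2)$, which supports the argument of \cite{ER} that refinement removes the flatness problem.

We have not shown that the remainders in \eqref{main} and \eqref{asym} are uniform in $\ck$, so this is not a proof of a continuum limit. As in \cite{HHLQ,Han26}, the results concern the part of the amplitude that comes from a neighborhood of a given geometry. They do not compare it with other parts, such as those from degenerate geometries.

\onecolumngrid
\appendix

\section{Spinfoam action in chiral variables}\label{appA}

\subsection{The geometric configuration of a 4-simplex}

We recall the construction of \cite{Barrett,HK} to fix signs. An element $g\in\mathrm{SL}(2,\C)$ acts on Minkowski vectors by $x^0+\vec x\cdot\vec\sigma\mapsto g(x^0+\vec x\cdot\vec\sigma)g^\dagger$. It acts on $\C^3$ through $R(g)\in\mathrm{SO}(3,\C)$, where $g(a\cdot\vec\sigma)g^{-1}=(R(g)a)\cdot\vec\sigma$. The map $X$ intertwines the two actions, and $R(g^{\dagger-1})=\overline{R(g)}$.

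Place $v$ in Minkowski space and let $g_{ve}$ map $\R^3$ onto the hyperplane parallel to $e$. This pulls $e$ back to a tetrahedron in $\R^3$. Let $n_{vef}$ be the right-handed unit normal of its oriented triangle $f$. Then
\begin{equation}
X(B_f)=j_fR(g_{ve})n_{vef},\qquad\sum_{f\subset e}\epsilon_{vef}j_fn_{vef}=0.
\end{equation}
Choose an oriented orthonormal basis of $f$. Let $U_{vef}\in\mathrm{SU}(2)$ rotate $\hat x,\hat y$ to its pull-back, and hence $\hat z$ to $n_{vef}$. Suppose the loop dual to $f$ enters $v$ through $e'$ and leaves through $e$. The element $(g_{ve}U_{vef})^{-1}g_{ve'}U_{ve'f}$ fixes $\hat x$ and $\hat y$. After choosing the sign of $U_{vef}$ it equals $e^{-\theta_{vf}\sigma_3/2}$, which defines $\theta_{vf}$. Put $\mathbf z_{vf}=(g_{ve'}U_{ve'f})^{\dagger-1}(1,0)^T$. Then
\begin{equation}
Z_{ve'f}=U_{ve'f}(1,0)^T,\qquad Z_{vef}=e^{\theta_{vf}/2}\,U_{vef}(1,0)^T.\label{geo}
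\end{equation}
Differentiating the definition of $\theta_{vf}$ gives $\rmd\theta_{vf}=\sum_e\epsilon_{vef}\,\re\mathrm{tr}(n_{vef}\cdot\vec\sigma\,g_{ve}^{-1}\rmd g_{ve})$. Closure then yields the Schl\"afli identity $\sum_fj_f\rmd\theta_{vf}=0$, which is used in \eqref{AR}.

In a Regge geometry the two pull-backs of $e$ are congruent. After a rotation they agree up to the inversion $x\mapsto-x$, which does not change the normals. Hence $n_{vef}=n_{v'ef}$.

\subsection{The complex critical equations}

In the analytic continuation, $g^+=g$ and $g^-=g^{\dagger-1}$ are independent, and so are $\mathbf z$ and $\mathbf z^\dagger$. We replace the spinors by the rows $\tilde\zeta_{ef}=Z_{vef}^\dagger$ and the columns $\zeta_{ef}=Z_{v'ef}$, where $\epsilon_{vef}=1$. Those belonging to $\partial$ are fixed. This change of variables is biholomorphic. For $e',e$ as above, put $H^\pm_{vf}=(g^\pm_{ve})^{-1}g^\pm_{ve'}$. Then $\|Z_{vef}\|^2=\tilde\zeta_{ef}H^-_{vf}\zeta_{e'f}$ and $\|Z_{ve'f}\|^2=\tilde\zeta_{ef}H^+_{vf}\zeta_{e'f}$. With $c_\pm=(1\pm i\g)/2$, the action is exactly
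\begin{equation}
S=\sum_{(e,f)}2j_f\ln(\tilde\zeta_{ef}\zeta_{ef})-\sum_\pm c_\pm\sum_{(v,f)}2j_f\ln(\tilde\zeta_{ef}H^\pm_{vf}\zeta_{e'f}).\label{chiral}
\end{equation}

For a column $\zeta$ and a row $\tilde\zeta$, define the complex unit vector $N(\zeta,\tilde\zeta)$ by $\zeta\tilde\zeta/(\tilde\zeta\zeta)=\frac12(1+N\cdot\vec\sigma)$. Put
\[
N_{ef}=N(\zeta_{ef},\tilde\zeta_{ef}),\qquad N^\pm_{vef}=N(H^\pm_{vf}\zeta_{e'f},\tilde\zeta_{ef}),\qquad N^\pm_{ve'f}=N(\zeta_{e'f},\tilde\zeta_{ef}H^\pm_{vf}).
\]
By construction,
\begin{equation}
R(g^\pm_{ve})N^\pm_{vef}=R(g^\pm_{ve'})N^\pm_{ve'f}.\label{transport}
\end{equation}
The variations of \eqref{chiral} with respect to $g^\pm_{ve}$ and to the spinors vanish if and only if, for all $v\neq\partial$,
\begin{equation}
\sum_{f\subset e}\epsilon_{vef}j_fN^\pm_{vef}=0,\qquad N_{ef}=c_+N^+_{vef}+c_-N^-_{vef}.\label{crit}
\end{equation}
In the geometric configuration of $v$ we have $H^\pm_{vf}=U_{vef}e^{\mp\theta_{vf}\sigma_3/2}U_{ve'f}^{-1}$, so $N^\pm_{vef}=n_{vef}$. The pseudo-critical point therefore solves \eqref{crit}.

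We need the following expansion. For $\zeta=(1,\beta')^T$ and $\tilde\zeta=(1,\beta)$, to first order,
\begin{equation}
N=\hat z+\beta'\mathbf m+\beta\bar{\mathbf m},\qquad\mathbf m=(1,-i,0),\qquad\hat z\times\mathbf m=i\mathbf m.\label{helicity}
\end{equation}
The vectors $N_{ef},N^+_{vef},N^-_{vef}$ share their row if $\epsilon_{vef}=1$, and their column if $\epsilon_{vef}=-1$. In both cases \eqref{helicity} shows that their first-order differences are eigenvectors of $J_{ve}$ with eigenvalue $i$. The same holds for $N_{eb}-n_{\partial eb}$ and $J_{\partial e}$.

\section{The duality operator: proof of Lemma \ref{lem}}\label{appB}

Let $O_e=\{(\Omega\times n_{ef})_f\}$ be the space of rotations. The 8-dimensional space of quadruples $u_f\perp n_{ef}$ is the orthogonal sum $T_e\oplus O_e\oplus J_{ve}O_e$. Closure singles out $T_e\oplus O_e$, and $[\,\cdot\,]$ commutes with $J_{ve}$.

\emph{Bijectivity.} Let $\Lambda_e$ be the 3-dimensional space of bivectors tangent to $e$. The map $X_e:B_f\mapsto j_fn_{ef}$ is an isomorphism $\Lambda_e\to\R^3$. A quadruple satisfying closure defines a linear map $\dot X_e:B_f\mapsto j_fu_f$, and so a quadratic form $2X_e\cdot\dot X_e$ that vanishes on the four $B_f$. Every such form arises in this way, and it is zero exactly for rotations. Thus \eqref{restrict} identifies $T_e$ with these forms.

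By the Ricci decomposition, a real quadratic form on bivectors is uniquely the sum of three parts. These are a Weyl tensor, a multiple of the Pl\"ucker form $\im(X\cdot X)$, and a form induced by a metric variation. The last kind is spanned by $\re(X\cdot X)$ and the Hermitian forms in $X$. The Pl\"ucker form vanishes on each $\Lambda_e$. By regularity, any form that vanishes on the ten $B_f$ therefore restricts to $u(\Psi)$, where $\Psi$ is its Weyl part.

Suppose $G$ vanishes on all five $\Lambda_e$. Let $E_1,\dots,E_4$ be the edge vectors at one point of $v$, and $p_{ik}$ the associated bivector coordinates. The four tetrahedra at this point force $G=\alpha_1p_{12}p_{34}+\alpha_2p_{13}p_{42}+\alpha_3p_{14}p_{23}$. The fifth is tangent to $(E_1-E_3)\wedge(E_2-E_4)$ and $(E_1-E_2)\wedge(E_3-E_4)$, which gives $\alpha_1=\alpha_3=\alpha_2$. So $G$ is a multiple of the Pl\"ucker form and $\Psi=0$. Both spaces have real dimension ten, so $u$ is bijective.

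\emph{Eigenspaces.} Let $L_v^\pm\subset V_v^\C$ consist of those $u$ for which there are $\Omega_e\in\C^3$ such that
\begin{equation}
R(g^\pm_{ve})(u_{ef}+\Omega_e\times n_{ef})\quad\text{is the same for both tetrahedra }e\supset f.\label{Lpm}
\end{equation}
We claim that $L_v^\pm=\ker(\star_v\mp i)$. Since $L_v^-=\overline{L_v^+}$, it suffices to treat $L_v^+$.

The five closure relations generate all linear relations among the ten $B_f$. For $u\in L_v^+$, the vectors \eqref{Lpm} times $j_f$ are therefore the values $\dot X(B_f)$ of a real-linear map $\dot X$ from bivectors to $\C^3$. Then $u$ is the restriction of $2X\cdot\dot X$. This form has no term quadratic in $\bar X$, so its Weyl part is $X\cdot\Psi X$ for some $\Psi$, and $\star_vu=iu$.

Conversely, if $\star_vu=iu$, then $u$ is the restriction of a form whose $\bar X\bar X$ part is a multiple of $\bar X\cdot\bar X$. Subtracting a multiple of the Pl\"ucker form removes this part. What remains can be written as $2X\cdot\dot X$, and the vectors $\dot X(B_f)/j_f$ give \eqref{Lpm}.

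\emph{Norm.} Consider the symplectic form
\[
\omega(u,u')=\langle J_vu,u'\rangle=\sum_{e,f}\epsilon_{vef}j_f\,n_{ef}\cdot(u_{ef}\times u'_{ef}).
\]
By closure it does not change when rotations are added to $u$ and $u'$. Triple products are $\mathrm{SO}(3,\C)$ invariant, and each $f$ occurs twice with opposite signs. So $\omega$ vanishes on $L_v^+$ and on $L_v^-$, which means that $\star_v$ preserves $\omega$.

Since $\star_v$ is real, it also preserves the Hermitian form $-i\omega(u,\bar u)=\|\pi_vu\|^2-\|\bar\pi_vu\|^2$. Because $\star_v^2=-1$, it is anti-Hermitian for this form, and so $\sA_v$ is Hermitian. For $\eta\in\cH_v$, invariance reads $\|\sA_v\eta\|^2-\|\sB_v\eta\|^2=\|\eta\|^2$. Hence $\sA_v^2=1+\sB_v^\dagger\sB_v$, the matrix $\g-i\sA_v$ is invertible, and $\sT_v^\dagger\sT_v=(\sA_v^2-1)(\sA_v^2+\g^2)^{-1}$. This proves the lemma. \qed

By \eqref{T}, the graph of $\sT_v$ is the duality rotation of $\cH_v$:
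\begin{equation}
(\g-\star_v)\cH_v=\{\sw+\sT_v\sw:\ \sw\in\cH_v\}.\label{graph}
\end{equation}

\section{Complex critical points: proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{The linearized equations}

Let $j(t)=j+t\nu$. Let $x_0(t)$ be the real configuration in which every 4-simplex is geometric with areas $j(t)$, and $x_0(0)$ is the pseudo-critical point. Dots denote derivatives at $t=0$. The two copies of $e$ close with the same areas, so $d_{ve}=\dot n_{v'e}-\dot n_{ve}$ satisfies closure. By rotating one copy we arrange $d_{ve}\in T_e$. Then $\Delta_e=J_{ve}d_{ve}$.

Let $x(t)$ be a curve of complex configurations with $x(0)=x_0(0)$ that solves \eqref{crit} to first order in $t$. Evaluating the vectors $N$ on $x(t)$, put
\[
y_{ve}=\dot N_e-\dot n_{ve},\qquad u^\pm_{ve}=\dot N^\pm_{ve}-\dot n_{ve},\qquad\eta_v=u_v^+-u_v^-.
\]
The first equation of \eqref{crit} and the identity \eqref{transport} hold along both $x(t)$ and $x_0(t)$. Subtracting their derivatives shows that $u_v^\pm$ satisfies closure and \eqref{Lpm}. In \eqref{Lpm}, $\Omega_e$ is the difference $\Omega^\pm_{ve}$ of the two velocities of $g^\pm_{ve}$. Thus $\star_v[u_v^\pm]=\pm i[u_v^\pm]$.

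By \eqref{helicity}, $J_v\eta_v=i\eta_v$. Since $\eta_v$ satisfies closure, it then satisfies both conditions \eqref{Te}, and $\eta_v\in\cH_v$. The second equation of \eqref{crit} gives
\begin{equation}
[y_v]=\tfrac12[u^+_v+u_v^-]+\tfrac{i\g}2\eta_v=\tfrac i2(\g-\star_v)\eta_v.\label{yv}
\end{equation}
By \eqref{graph}, $[y_v]=\sw_v+\sT_v\sw_v$ with $\sw_v\in\cH_v$. This also holds for $v=\partial$, by the last statement of Appendix \ref{appA}.

Finally, $[y_{ve}]-[y_{v'e}]=d_{ve}$. Apply $\pi_{ve}=(1-iJ_{ve})/2$ to obtain
\begin{equation}
\sw_{ve}-(\sT_{v'}\sw_{v'})_e=\pi_{ve}d_{ve}.\label{halfedge}
\end{equation}
Add the same equation with $v$ and $v'$ exchanged. For $\sw=\sum_v\sw_v$ this gives
\begin{equation}
(1-\sT)\sw=-i\Delta.\label{solve}
\end{equation}

\subsection{Nondegeneracy}

At a critical point the gauge directions are null. A null vector of the gauge-fixed Hessian is therefore a solution of the linearized equations with $\nu=0$, for which we take $x_0(t)$ constant. Since $\|\sT\|<1$, \eqref{solve} gives $\sw=0$. Then $[y_v]=0$, and \eqref{yv} gives $\eta_v=0$. It follows that $\dot N_e=u^+_{ve}=u^-_{ve}$ lies in $O_e^\C$.

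On a boundary tetrahedron, $\dot N_e$ is also an eigenvector of $J_{\partial e}$, so it vanishes because $O_e\cap J_{\partial e}O_e=0$. On an internal tetrahedron we remove it by a complexified $\mathrm{SU}(2)$ gauge transformation. Now $\dot N_e=u^\pm_{ve}=0$, so the spinors vary only by rescalings.

By \eqref{Lpm}, $R(g^+_{ve})\Omega^+_{ve}-R(g^+_{ve'})\Omega^+_{ve'}$ is parallel to $X(B_f)$ for $f=e\cap e'$. Any three tetrahedra of $v$ meet pairwise in three triangles with a common spacelike segment. Take this segment along $\hat z$. The three $X(B_f)$ are then a real basis of $\mathrm{span}_\R(\hat x,\hat y,i\hat z)$, so they are independent over $\C$. The three differences sum to zero, so each vanishes. The same argument applies to $g^-$. Thus the variation of $g^\pm_{ve}$ is a gauge transformation at $v$, and the null vector is zero. With the implicit function theorem this proves part (a).

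\subsection{The action at $x_0(t)$}

By \eqref{geo}, the terms of \eqref{action} proportional to $\g$ sum to $i\g\ci(j(t))$. The real part is
\[
\sum_{e,f}j_f(t)\ln\big(1-\tfrac14|n_{v'ef}-n_{vef}|^2\big)=-\tfrac{t^2}4\|\Delta\|^2+O(t^3).
\]
It remains to compute the phases $\phi_{ef}=2\arg\langle Z_{vef},Z_{v'ef}\rangle$.

Let $P_{vf}$ be the $2\times2$ matrix that maps the undeformed triangle, in its fixed basis, to the deformed triangle of $v$, in the basis used to define $U_{vef}$. By polar decomposition we choose the latter basis so that $P_{vf}=e^{s_{vf}}$ with $s_{vf}=\frac t2\dot{\mathbf g}+O(t^2)$ symmetric. Changing the $\xi_{eb}$ by constant phases, we also have $s_{\partial b}=0$. With $\mathsf e=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$,
\begin{equation}
s_{vf}s_{v'f}-s_{v'f}s_{vf}=-2t^2\,\im(\bar\mu_{vf}\mu_{v'f})\,\mathsf e+O(t^3).\label{comm}
\end{equation}

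Fix $e$. Its copy in $v'$ is the image of its copy in $v$ under $\pm e^{K}$, where $K=O(t)$ is a real $3\times3$ matrix. Write the antisymmetric part of $K$ as $\rho\times$. Interpolate by $e^{rK}$ with $0\leq r\leq1$, and let $n_f(r)$ be the normals. Each derivative in $r$ costs a factor $O(t)$.

Take $f$ with $\epsilon_{vef}=1$. Transport the unit spinor $\xi(0)\propto Z_{vef}$ along $n_f(r)$ by the rule $\langle\xi,\partial_r\xi\rangle=0$. Then $\langle\xi,\partial_r^2\xi\rangle$ is real, so $\arg\langle\xi(0),\xi(1)\rangle=O(t^3)$. The associated orthonormal basis of the plane of $f$ is a $3\times2$ matrix $E(r)$ with $E^T\partial_rE=0$. The matrix $P(r)$ of the triangle in this basis obeys $\partial_rP=(E^TKE)P$. By the midpoint rule,
\[
P(1)=\exp\big(E^TKE|_{r=1/2}+O(t^3)\big)P_{vf}.
\]
Multiplying a spinor by $e^{i\phi/2}$ rotates its basis by $-\phi$. Hence $P_{v'f}=\pm e^{\phi_{ef}\mathsf e}P(1)+O(t^3)$. In particular $\phi_{ef}(0)\in\pi\Z$, and $\tilde\phi=\phi_{ef}(t)-\phi_{ef}(0)$ satisfies
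\[
e^{-\tilde\phi\,\mathsf e}\,e^{s_{v'f}}e^{-s_{vf}}=\exp\big(E^TKE|_{r=1/2}+O(t^3)\big).
\]
Take the antisymmetric part of the logarithm. The commutator of $\mathsf e$ with a symmetric matrix is symmetric, so \eqref{comm} gives
\[
\tilde\phi=-t^2\,\im(\bar\mu_{vf}\mu_{v'f})-\rho\cdot n_f(\tfrac12)+O(t^3).
\]

For $\epsilon_{vef}=-1$, exchange $v$ with $v'$ and $\rho$ with $-\rho$. The areas equal $j_f(t)$ at $r=0$ and $r=1$, so at $r=\frac12$ they equal $j_f(t)+O(t^2)$. Closure at $r=\frac12$ gives $\sum_f\epsilon_{vef}j_f(t)\,\rho\cdot n_f(\frac12)=O(t^3)$. Summing over $e$ and using $\varphi_h=0$,
\begin{equation}
S(j(t),x_0(t))=i\g\ci(j(t))-\tfrac{t^2}4\|\Delta\|^2-2it^2\sum_fj_f\mathcal A_f+O(t^3).\label{Sx0}
\end{equation}

\subsection{The critical value and its real part}

Let $x(t)$ be the complex critical point. Since $\rmd S$ vanishes there and $x-x_0=O(t)$, the trapezoid rule gives
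\begin{equation}
W(j(t))=S(j(t),x_0(t))+\tfrac12\,\rmd S|_{x_0(t)}\cdot(x(t)-x_0(t))+O(t^3).\label{trap}
\end{equation}
At $x_0(t)$ the derivatives of \eqref{chiral} with respect to $g^\pm$ vanish by closure. For the spinors of $(e,f)$, use a frame in which $Z_{vef}\propto(1,0)^T$ and $Z_{v'ef}\propto(1,\alpha)^T$, with $\alpha=O(t)$. If $\beta,\beta'$ are the variations in \eqref{helicity}, then \eqref{chiral} gives $\rmd S=2j_f(\alpha\beta-\bar\alpha\beta')+O(t^2)$. To first order, $t\Delta_{ef}=i\alpha\mathbf m-i\bar\alpha\bar{\mathbf m}$. Therefore
\[
\rmd S|_{x_0(t)}=-it\langle\Delta,\rmd N\rangle+O(t^2).
\]

In the same frame one sees that the velocity of $N_e$ along $x_0(t)$ is $\dot n_{ve}+\pi_{ve}d_{ve}$. The difference of the velocities along $x(t)$ and $x_0(t)$ thus projects to $[y_{ve}]-\pi_{ve}d_{ve}$. By \eqref{halfedge} this equals $(\sT\sw)_e$. By \eqref{solve}, the second term of \eqref{trap} is
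\[
-\tfrac{it^2}2\langle\Delta,\sT\sw\rangle=-\tfrac{t^2}2\langle\Delta,\sT(1-\sT)^{-1}\Delta\rangle .
\]
Adding \eqref{Sx0} proves part (b).

For part (c), write the real vector $\Delta$ as $(1-\sT)\mathsf y$. Then
\[
\re\Big\langle\Delta,\frac{1+\sT}{1-\sT}\Delta\Big\rangle=\|\mathsf y\|^2-\|\sT\mathsf y\|^2\geq\frac{1-\tau}{1+\tau}\big(\|\mathsf y\|+\|\sT\mathsf y\|\big)^2\geq\frac{1-\tau}{1+\tau}\|\Delta\|^2,
\]
which is \eqref{pos}.

In three dimensions a metric variation is determined by the variation it induces on bivectors. So $\Delta_e=0$ exactly when both sides of $e$ assign the same variations to its six lengths. The 4-simplices around a segment are connected through tetrahedra containing that segment, and each boundary segment lies in a boundary tetrahedron. Hence $\Delta=0$ if and only if $\nu\in\cR$. Adding an element of $\cR$ to $\nu$ leaves $\Delta$ unchanged and translates each polygon $(\mu_{vf})_v$, so it leaves $Q_\g$ unchanged. This proves Theorem \ref{thm1}. \qed

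\subsection{Proof of Theorem \ref{thm2}}\label{appC5}

The matrix $\mathbb M$ is complex symmetric, and $\re\mathbb M=\re Q_\g|_\cN$ is positive definite. So $\mathbb M$ is invertible, and $\re(\mathbb M^{-1})=\bar{\mathbb M}^{-1}(\re\mathbb M)\mathbb M^{-1}$ is positive definite. By \eqref{AR} and \eqref{W},
\[
W(j(l)+\nu)=i\g\ci(j(l))+i\g\,\delta_\cN\cdot\nu-\tfrac12\nu\cdot\mathbb M\nu+O(|\nu|^3).
\]
By compactness, this function is holomorphic and bounded on a ball of fixed radius in $\cN^\C$, and $\mathbb M^{-1}$ is bounded. The map $\nu\mapsto\partial_\nu W-i\g\delta_\cN$ is therefore invertible near zero, onto a ball of fixed radius $\varepsilon$. For $|\g\delta_\cN|<\varepsilon$ we get a unique critical point $\nu=i\g\mathbb M^{-1}\delta_\cN+O(|\g\delta_\cN|^2)$. Substitution gives \eqref{main}, and \eqref{twosided} follows after decreasing $\varepsilon$.

The Hessian of $W$ is the Schur complement of the invertible $(g,\mathbf z)$ block in the Hessian of $S$. So the critical point is nondegenerate. For the same reason, the zero modes in all variables correspond to the solutions $\nu\in\C^F$ of $(Q_\g-i\g\,\partial^2\ci)\nu=0$. Contracting with $\bar\nu$ and taking the real part gives $\nu\in\cR^\C$. Then $Q_\g\nu=0$, and the equation reduces to $\g(\partial\delta/\partial j)\nu=0$. \qed

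In our notation, the action of \cite{Han26} replaces $j_h\cf_h$ by $2j_h(e^{\cf_h/2}-1)$, where $\cf_h=\sum_e\cf_{eh}$. At a flat geometry this adds $\mathbb P=\frac12\sum_hj_h(\rmd\cf_h)^2$ to the Hessian $\mathbb H$ of $S$. There each $\re\cf_{ef}$ is maximal, so $\rmd\cf_h$ is imaginary, $\mathbb P\leq0$ and $\re\mathbb H\leq0$. If $(\mathbb H+\mathbb P)u=0$, contraction with $\bar u$ gives $\mathbb Pu=0$, and hence $\mathbb Hu=0$. So the Hessians of that action in $(g,\mathbf z)$ and in $(\nu,g,\mathbf z)$ are also nondegenerate.

\section{The spinfoam amplitude $A(\Delta_3)$}

\subsection{The symmetric geometries}

The triangle $h=(135)$ is equilateral, with circumradius $R$. In each 4-simplex, the other two points $p,q$ lie in the Minkowski plane orthogonal to $h$ through its center. With $\theta=\theta_{vh}$, define
\begin{gather*}
a=\frac{p^2}{R^2},\qquad b=\frac{q^2}{R^2},\qquad c=\frac{p\cdot q}{R^2}=\pm\sqrt{ab}\cosh\theta,\\
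L=a+b-2c,\qquad D=c^2-ab,\qquad V=\frac L4-D,\qquad w=\frac V{1+c}.
\end{gather*}
In units of $2j_h/3=\sqrt3R^2/2$, each boundary tetrahedron has areas
\[
j_1=\sqrt{a+\tfrac14},\qquad j_2=\sqrt{b+\tfrac14},\qquad j_3=j_4=\sqrt{(L-D)/3}.
\]
The area-length Jacobian splits into a block of symmetric variations and a block of variations with zero average. By Heron's formula, the first is invertible when $c\neq-1$, and the second when $(2a-1)(b-c)+(2b-1)(a-c)\neq0$.

Let a prime denote $j_h\,\partial/\partial j_h$ at fixed boundary areas. Keeping $R^4(a+\frac14)$, $R^4(b+\frac14)$ and $R^4(L-D)$ fixed gives
\[
a'=-2a-\tfrac12,\qquad b'=-2b-\tfrac12,\qquad c'=-2c-\tfrac12-w,\qquad L'=-2L+2w.
\]
Hence
\begin{equation}
\vartheta_v\equiv\theta'=\Big(\frac1{4a}+\frac1{4b}-\frac{1+2w}{2c}\Big)\coth\theta.\label{vartheta}
\end{equation}
The internal tetrahedra are symmetric pyramids, which are determined by their areas, so they have $\Delta_e=0$. All triangles stay isosceles, so the $\mu_{vf}$ are real in a basis along the symmetry axis, and $\mathcal A_f=0$.

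\subsection{Mismatch and duality on the boundary tetrahedra}

The product $j_hQ_\g$ is scale invariant, so we set $2j_h/3=1$. Put $h$ in the $xy$-plane with normal $\hat z$, and let the dual loop leave $v$ through the tetrahedron $(h,p)$. Choose coordinates with $p^0=q^0$ and $p^3>q^3$. This may require the inversion $x\mapsto-x$, which does not change bivectors. Then $\theta=\mathrm{artanh}(p^0/p^3)-\mathrm{artanh}(q^0/q^3)$.

Consider the boundary tetrahedron that contains the side $x=R/2$ of $h$. Its vectors $Y_f=\epsilon_{vef}X(B_f)$ are
\begin{equation}
Y_{1,2}=x_{1,2}\,\hat x\pm H(i\sinh\chi_1\,\hat y+\cosh\chi_1\,\hat z),\qquad Y_{3,4}=-\tfrac\ell2\,\hat x\pm y(-\cosh\chi_2\,\hat y+i\sinh\chi_2\,\hat z),\label{Y}
\end{equation}
where
\begin{equation}
x_1+x_2=\ell,\quad x_{1,2}^2+H^2=j_{1,2}^2,\quad y^2=j_3^2-\frac{\ell^2}4,\quad H\cosh\chi_1=\frac12,\quad y\cosh\chi_2=\frac{\ell}{2\sqrt3}.\label{Ycond}
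\end{equation}
The values for the geometric 4-simplex are
\[
\ell^2=L,\quad x_1=\frac{a-c}\ell,\quad x_2=\frac{b-c}\ell,\quad H^2\ell^2=3y^2=V,\quad\tanh\chi_{1,2}=\frac{2p^0}R=-\frac{2c\tanh\theta}{\sqrt L}.
\]

As shape coordinates we use $\ell$ and the angle $\psi$ about $\hat x$ from $Y_3$ to $Y_1$. The vector $\partial_\psi$ rotates $Y_1,Y_2$ about $\hat x$, which gives $\omega(\partial_\ell,\partial_\psi)=-1$ on one tetrahedron. By the mirror symmetry of the tetrahedron, $\partial_\ell\perp\partial_\psi$.

In the Euclidean tetrahedron, $\partial_\ell$ changes the angles between the normals and the axis at the rates $-x_2/\sqrt V$, $-x_1/\sqrt V$, and $-1/(2y)$ twice. Only the rotation about $\hat y$ respects the mirror symmetry. Projecting it out gives
\begin{align}
\Gamma\equiv\|\partial_\ell\|^2&=\min_\Omega\Big[j_1\Big(\Omega-\frac{x_2}{\sqrt V}\Big)^2+j_2\Big(\Omega+\frac{x_1}{\sqrt V}\Big)^2+\frac{j_3}{2y^2}+\frac{L\Omega^2}{2j_3}\Big]\nonumber\\
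&=\frac1V\Big[\frac{3j_3}2+\frac{2j_1j_2j_3L+j_1(b-c)^2+j_2(a-c)^2}{2j_3(j_1+j_2)+L}\Big].
\end{align}

To find $\star_v$, vary $\ell$ in \eqref{Y} and \eqref{Ycond} at fixed areas, and assign to the other two boundary tetrahedra the copies rotated by $\pm2\pi/3$ about $\hat z$. The fourth condition in \eqref{Ycond} closes the two internal tetrahedra, whose shapes stay fixed. The fifth makes $-Y_4$ the rotated copy of $Y_3$. The tangent to this curve thus lies in $L_v^+$.

Along the curve, $\psi=-\frac\pi2-i(\chi_1-\chi_2)$. Differentiating \eqref{Ycond} at the geometric point,
\[
\frac{\rmd\psi}{\rmd\ell}=i\coth\chi_1\,\frac{\rmd}{\rmd\ell}\ln\frac{H\ell}y=\frac{i\ell\coth\chi_1}w=-ik,\qquad k=\frac{L\coth\theta}{2wc}.
\]
So $\star_v\partial_\ell=k\,\partial_\psi=\kappa_vJ_v\partial_\ell$, with $\kappa_v=-k/\Gamma$. Here the deformations act equally on the three boundary tetrahedra.

For $\eta=\partial_\ell-iJ_v\partial_\ell\in\cH_v$ this gives $\star_v\eta=\frac i2(\kappa_v+\kappa_v^{-1})\eta-\frac i2(\kappa_v-\kappa_v^{-1})\bar\eta$. By \eqref{T},
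\[
\sT\eta=t_v\bar\eta,\qquad t_v=\frac{1-\kappa_v^2}{1+\kappa_v^2+2i\g\kappa_v}.
\]
Also $\sT\bar\eta=0$, because $\bar\eta\in\cH_\partial$. In fixed units $\ell\propto R^2\sqrt L$, so $\ell'=\ell w/L$. For $\nu=1$ the mismatch on the boundary tetrahedra of $v$ is $-(\ell'/j_h)J_v\partial_\ell$. Inserting this in \eqref{Q} yields
\begin{equation}
j_hQ_\g=\sum_vm_v\frac{1-t_v}2,\qquad m_v=\frac{2\Gamma w^2}L,\qquad\kappa_v=-\frac{L\coth\theta}{2\Gamma wc}.\label{kappa}
\end{equation}
Since $j_h\mathbb M=j_hQ_\g-i\g\sum_v\vartheta_v$, Eq.~\eqref{main} gives \eqref{a2}.

\subsection{Comparison with the published value}

The flat geometry of \cite{HHLQ} has $j_h=5$. Its first 4-simplex has $(a,b,c)=(2,0.11,0.5)$ exactly. The smallest dihedral angle is half of the entry $0.043$ in the table of orientations of \cite{HHLQ}, and flatness fixes the remaining angle. For the point 6 we take $b=1.745$, which reproduces the listed areas $4.71$, $5.19$ and $3.18$. We choose the orientation in which $\delta_h$ increases with $l_{26}$, as it does in the table of deformations of \cite{HHLQ}. All three 4-simplices are regular. Substitution in \eqref{vartheta} and \eqref{kappa} gives
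\begin{center}
\begin{tabular}{c|cccc|cccc}
$v$&$a$&$b$&$c$&$\theta$&$\Gamma$&$m_v$&$\kappa_v$&$\vartheta_v$\\\hline
12345&2&0.11&0.5&$-0.3614$&6.727&0.330&2.89&$-3.08$\\
12356&2&1.745&$-1.977$&0.3399&5.271&3.252&$-0.732$&$-0.79$\\
13456&0.11&1.745&$-0.4382$&0.0215&3.813&4.124&31.3&294.5
\end{tabular}
\end{center}
At $\g=0.1$ the square bracket in \eqref{a2} is $5.55-29.13\,i$, which gives \eqref{number}.

\section{The sum over internal spins}\label{appE}

\subsection{Proof of Theorem \ref{thm3}}

We use the stationary phase theorem with parameters \cite[Theorem 7.7.12]{Hormander} in the following form. Let $S(r,x)$ be analytic, with $\re S\leq0$ for real arguments. Suppose that $\re S=\partial_xS=0$ and $\det\partial_x^2S\neq0$ at $(\mathring r,0)$. Let $u$ be smooth, with small support in $x\in\R^n$, and analytic near $(\mathring r,0)$. Then for every integer $K$, uniformly for $r$ near $\mathring r$,
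\begin{equation}
\int u\,e^{\lambda S}\rmd^nx=\lambda^{-n/2}\Big[e^{\lambda\cs(r)}\sum_{k<K}u_k(r)\lambda^{-k}+O(\lambda^{-K})\Big].\label{horm}
\end{equation}
Here $\cs(r)$ is the complex critical value, the $u_k$ are smooth, and $u_0(\mathring r)\neq0$ if $u(\mathring r,0)\neq0$.

Use coordinates $(l,x)$, where $x$ collects $\nu$ and the gauge-fixed $(g,\mathbf z)$, and $x=0$ is the pseudo-critical point of $l$. These coordinates do not depend on $\g$. The cut-off is $\varrho_1(l)\varrho_2(x)$, where the factors equal one near $l_*$ and $0$ and have sufficiently small supports.

Poisson summation writes $A_*$ as $(2\lambda)^F$ times a sum over $k\in\Z^F$ of integrals with actions $S+4\pi i\sum_hk_hj_h$. The derivative $\partial S/\partial j_h=\cf_h$ does not depend on the spins. For small $\g$ it satisfies $|\cf_h|<\pi$ on the support. For $k\neq0$, integrate by parts in the $j_h$ with the largest $|k_h|$, and use $|e^{\lambda S}|\leq1$. The integral is $O((\lambda|k|)^{-K})$ for every $K$, so the sum over $k\neq0$ is negligible.

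For $k=0$, apply \eqref{horm} with $r=(l,\g)$, $\mathring r=(l_*,0)$ and $n=N_0+F-M$. At $\g=0$ we have $\cf_h=0$ at $x=0$, whatever the deficit angles. So $x=0$ is a real critical point, and it is nondegenerate by Theorem \ref{thm2}. The weight $\bm d(\lambda j)$ is a polynomial in $\lambda$ and is treated term by term. By \eqref{main},
\[
\cs(l,\g)=i\g\,\ci(j(l))+\g^2\mathcal E(l,\g)
\]
with $\mathcal E$ analytic. At a Regge solution, $\mathcal E(l_*,0)=-\frac12\delta\cdot Q_0^{-1}\delta$.

Since $\lambda\g^2$ is bounded, $e^{\lambda\g^2\mathcal E}$ is bounded together with all its derivatives in $l$, and is bounded away from zero. The remaining integral over $l$ thus has the real phase $\ci(j(l))$, the large parameter $\lambda\g$, and a uniformly smooth amplitude. Ordinary stationary phase gives the factor $(\lambda\g)^{-M/2}$ with relative error $O(1/\lambda\g)$. Setting $\g=0$ in $\mathcal E$ and $u_0$ costs $O(\g)$, which is also $O(1/\lambda\g)$. The remainder in \eqref{horm} is negligible for large $K$. Collecting the powers gives \eqref{asym}.

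If $l_*$ is not a solution, the phase has no critical point on the support. Integration by parts in $l$ then gives the last statement. \qed

\subsection{Proof of Theorem \ref{thm4}}

All constants below depend only on the set of shapes and on $n_0$. Give $\R^F$ the norm $|\nu|_j^2=\sum_h\nu_h^2/j_h$. The norm $\|\sA_v\|$ is continuous and scale invariant, so Lemma \ref{lem} gives $\tau\leq\tau_0<1$ for all $\g$. All areas in the 4-simplices around a segment $I$ are comparable to $l_I^2$.

Let $\varepsilon_{vI}$ be the relative variation of $l_I$ that $\nu$ induces in $v$, with $\varepsilon_{\partial I}=0$. By compactness, $|\varepsilon_{vI}|$ and $|\mu_{vf}|$ are at most $C\max_{h\subset v}|\nu_h|/j_h$. Area-preserving length variations of $e$ are in linear bijection with $T_e$, so $\|\Delta_e\|^2$ is comparable to $\sum_{I\subset e}l_I^2(\varepsilon_{vI}-\varepsilon_{v'I})^2$. With \eqref{Q} it follows that $|Q_\g(\nu)|\leq C|\nu|_j^2$.

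For each segment choose one of the values $\varepsilon_{vI}$, taking $v=\partial$ on the boundary. These choices define a length variation and hence an element $\nu_\cR\in\cR$. Any other $\varepsilon_{vI}$ differs from the chosen one by a sum of at most $n_0$ jumps across tetrahedra that contain $I$. Therefore $|\nu-\nu_\cR|_j\leq C\|\Delta\|$.

With \eqref{pos}, this shows that $\re Q_\g\geq c$ and $\|Q_\g\|\leq C$ on $\R^F/\cR$ in the quotient norm. Hence $\|Q_\g^{-1}\|\leq1/c$ and $\re(Q_\g^{-1})\geq c/C^2$. The squared dual norm of a covector $\delta$ that annihilates $\cR$ is $\sum_hj_h\delta_h^2$, which completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{RV} C.~Rovelli and F.~Vidotto, \emph{Covariant Loop Quantum Gravity}, Cambridge University Press (2014).
\bibitem{EPRL} J.~Engle, E.~Livine, R.~Pereira, and C.~Rovelli, \emph{LQG vertex with finite Immirzi parameter}, Nucl. Phys. B \textbf{799} (2008) 136, arXiv:0711.0146.
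\bibitem{Barrett} J.~W.~Barrett, R.~J.~Dowdall, W.~J.~Fairbairn, F.~Hellmann, and R.~Pereira, \emph{Lorentzian spin foam amplitudes: graphical calculus and asymptotics}, Class. Quant. Grav. \textbf{27} (2010) 165009, arXiv:0907.2440.
\bibitem{HZ} M.~Han and M.~Zhang, \emph{Asymptotics of spinfoam amplitude on simplicial manifold: Lorentzian theory}, Class. Quant. Grav. \textbf{30} (2013) 165012, arXiv:1109.0499.
\bibitem{HK} M.~Han and T.~Krajewski, \emph{Path integral representation of Lorentzian spinfoam model, asymptotics, and simplicial geometries}, Class. Quant. Grav. \textbf{31} (2014) 015009, arXiv:1304.5626.
\bibitem{Bonzom} V.~Bonzom, \emph{Spin foam models for quantum gravity from lattice path integrals}, Phys. Rev. D \textbf{80} (2009) 064028, arXiv:0905.1501.
\bibitem{HeKa} F.~Hellmann and W.~Kami\'nski, \emph{Geometric asymptotics for spin foam lattice gauge gravity on arbitrary triangulations}, arXiv:1210.5276.
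\bibitem{HHLQ} M.~Han, Z.~Huang, H.~Liu, and D.~Qu, \emph{Complex critical points and curved geometries in four-dimensional Lorentzian spinfoam quantum gravity}, Phys. Rev. D \textbf{106} (2022) 044005, arXiv:2110.10670.
\bibitem{HLQ} M.~Han, H.~Liu, and D.~Qu, \emph{Complex critical points in Lorentzian spinfoam quantum gravity: 4-simplex amplitude and effective dynamics on double-$\Delta_3$ complex}, arXiv:2301.02930.
\bibitem{Han26} M.~Han, \emph{Pure integral formula of spinfoam amplitude and curvature corrections in effective theory}, arXiv:2611.25033.
\bibitem{QTLH} D.~Qu, S.~Tobin, H.~Liu, and M.~Han, \emph{Numerical implementation and tests of the quadratic effective action for Lorentzian spinfoam amplitudes}, arXiv:2611.25031.
\bibitem{KS} W.~Kami\'nski and H.~Sahlmann, \emph{The hessian in spin foam models}, arXiv:1906.05258.
\bibitem{KP} W.~Kami\'nski and Q.~Pan, \emph{Hessian in the spinfoam models with cosmological constant}, arXiv:2510.12755.
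\bibitem{Perini} C.~Perini, \emph{What the flatness constraint of EPRL really constrains}, arXiv:2611.36633.
\bibitem{ADH} S.~K.~Asante, B.~Dittrich, and H.~M.~Haggard, \emph{Effective spin foam models for four-dimensional quantum gravity}, Phys. Rev. Lett. \textbf{125} (2020) 231301, arXiv:2004.07013.
\bibitem{ASS} S.~K.~Asante, J.~D.~Sim\~ao, and S.~Steinhaus, \emph{Spin-foams as semi-classical vertices: gluing constraints and a hybrid algorithm}, arXiv:2206.13540.
\bibitem{BDS} M.~Bruno, P.~Don\`a, and G.~Sreeram, \emph{Closing the loop: from EPRL-FK spinfoams to Regge dynamics}, arXiv:2609.37179.
\bibitem{HL} M.~Han and H.~Liu, \emph{Analytic continuation of spin foam models}, arXiv:2104.06902.
\bibitem{DGN} P.~Don\`a, F.~Gozzini, and A.~Nicotra, \emph{A Wick rotation for EPRL spin foam models}, arXiv:2106.14672.
\bibitem{DP} B.~Dittrich and J.~Padua-Arg\"uelles, \emph{Twisted geometries are area-metric geometries}, arXiv:2302.11586.
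\bibitem{BR} E.~Bianchi and M.~Rincon-Ramirez, \emph{Spinfoams, $\gamma$-duality and parity violation in primordial gravitational waves}, arXiv:2403.06053.
\bibitem{KM} M.~Kapovich and J.~J.~Millson, \emph{The symplectic geometry of polygons in Euclidean space}, J. Diff. Geom. \textbf{44} (1996) 479.
\bibitem{DR} B.~Dittrich and J.~P.~Ryan, \emph{On the role of the Barbero-Immirzi parameter in discrete quantum gravity}, arXiv:1209.4892.
\bibitem{MP} E.~Magliaro and C.~Perini, \emph{Regge gravity from spinfoams}, Int. J. Mod. Phys. D \textbf{22} (2013) 1350001, arXiv:1105.0216.
\bibitem{Han13} M.~Han, \emph{Semiclassical analysis of spinfoam model with a small Barbero-Immirzi parameter}, Phys. Rev. D \textbf{88} (2013) 044051, arXiv:1304.5628.
\bibitem{ER} J.~Engle and C.~Rovelli, \emph{The accidental flatness constraint does not mean a wrong classical limit}, arXiv:2111.03166.
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer (1983).
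\end{thebibliography}

\end{document}
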